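\documentclass[12pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\begin{document}

\parskip=8pt minus 2pt

\title[Automatic Realizations of Wreath Products]
{Automatic Realizations of Wreath Products without Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

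\begin{abstract}
    Let $G$ be cyclic of order $p^n$ and let $M_j$ be the
    $j$-dimensional quotient of $\Fp[G]$. It is known that
    $M_j\rtimes G$ automatically realizes $\Fp[G]\rtimes G$ when
    $j>p^{n-1}$. For $p=3$ and $n\ge2$ we lower this threshold to
    $j>p^{n-2}$, over every field. For every odd $p$ we obtain the
    whole range $j\ge 2$ over a class of fields that need not contain
    a primitive $p$th root of unity, among them all extensions of
    $\mathbb{R}$.
\end{abstract}


\maketitle

For finite groups $A$ and $B$ one writes $A\implies B$, and speaks of
an automatic realization, if every field with a Galois extension of
group $A$ also has one of group $B$. Let $p$ be an odd prime, let
$C_m$ denote the cyclic group of order $m$, let
$G=\langle\sigma\rangle=C_{p^n}$, and put
$M_j=\Fp[G]/\langle(\sigma-1)^j\rangle$ for $1\le j\le p^n$.
Min\'a\v{c}, Schultz and Swallow \cite[Theorem 1]{MSS}, extending
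\cite{MS}, proved that
\begin{equation}\label{eq:mss}
    M_j\rtimes G\implies M_{p^{i+1}}\rtimes G
    \qquad\text{whenever } j>p^i,\ \ 0\le i<n.
\end{equation}
Schultz \cite{Sc} extended this to all finite $\Fp[G]$-modules and to
nonsplit extensions; see also \cite{CMS}. In these results the length
of a module is rounded up to the next power of $p$, and the cyclic
extension with group $G$ stays fixed. We go past that power of $p$ by
changing the upper layers of the cyclic extension.

\begin{theorem}\label{th:three}
    Let $p=3$. Over all fields we have the automatic realizations
    \begin{equation*}
        M_j\rtimes G\implies C_3\wr C_{3^{i+2}}
        \qquad\text{whenever } j>3^i,\ \ 0\le i\le n-2.
    \end{equation*}
    In particular, $M_j\rtimes G\implies M_{3^n}\rtimes G$ for
    $n\ge 2$ and $j>3^{n-2}$.
\end{theorem}

For example, from the group $M_2\rtimes C_9$ of order $3^4$,
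\eqref{eq:mss} produces a group of order $3^5$, while
Theorem~\ref{th:three} produces $C_3\wr C_9$, of order $3^{11}$.

Further levels become available when the field contains real
cyclotomic numbers. Write $\xi_m$ for a primitive $m$th root of unity.
Call a field $F$ of characteristic not $p$ \emph{admissible} if
$\xi_p+\xi_p^{-1}\in F$ and if, in case $p>3$, every henselization of
$F$ with residue characteristic $p$ contains $\xi_p$. For $p=3$ every
field of characteristic not $3$ is admissible. For any $p$, so are
the fields containing the real algebraic numbers and the fields of
characteristic $\ell\equiv\pm1\pmod p$.

\begin{theorem}\label{th:main}
    Let $F$ be an admissible field containing
    $\xi_{p^e}+\xi_{p^e}^{-1}$, where $e\ge1$.
    \begin{enumerate}
        \item If $M_j\rtimes G$ is a Galois group over $F$ and
        $j>p^i$, $i\ge 0$, then so is $C_p\wr C_{p^m}$ for
        $m=\min(n,i+1+e)$. Thus if $e\ge n-1$ and one of the groups
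        $M_j\rtimes G$, $2\le j\le p^n$, occurs over $F$, they all do.
        \item If the Heisenberg group $M_2\rtimes C_p$ is a Galois
        group over $F$, then so is $C_{p^e}\wr C_{p^e}$.
    \end{enumerate}
\end{theorem}

Finite fields show that $j=1$ cannot be included. The statement one
would like is $M_2\rtimes G\implies M_{p^n}\rtimes G$ over all fields.
We prove it for $p^n=9$. For the other $p^n$ with $n\ge2$ we obtain it
only over the fields of Theorem~\ref{th:main}, and we leave the
general case open.

Both theorems come from a property of corestriction. Put
$H(K)=H^1(K,\Z/p)$, and let $\Dec(K)\subset H^2(K,\Z/p)$ be the span
of the cup products of elements of $H(K)$.

\begin{theorem}\label{th:cor}
    If $F$ is admissible and $K/F$ is cyclic of $p$-power degree, then
    $\cor_{K/F}\Dec(K)\subset\Dec(F)$.
\end{theorem}

When $\xi_p\in F$, Theorem~\ref{th:cor} is classical: it expresses the
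existence of the norm map on Milnor's $K_2$. (If in addition
$F^\times/F^{\times p}$ is finite, the whole maximal pro-$p$ Galois
group is described by Pstr\k{a}gowski's proof of the Elementary Type
Conjecture \cite{P}.) Our work lies in the case $\xi_p\notin F$. There
$\Dec(F)$ can be smaller than $H^2(F,\Z/p)$, as it is for
$F=\mathbb{R}((x))((y))$, and the problem is to write a norm in $K_2$
using only symbols with an entry of norm one.

Several of our tools are borrowed. The ring $\Lambda$ below is a
variant of a ring of Dress \cite{D}. Lemma~\ref{le:periods} was
suggested by the principle that overgroups of a nonsplit torus contain
transvections \cite{Ko}. Section~\ref{se:large} adapts Mennicke
symbols \cite{BMS}, Suslin's treatment of monic polynomials over a
local ring, and Quillen's patching argument; for the last two see
\cite{La}.

Section~\ref{se:modules} shows how a sum of cup products allows one to
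climb one level in a cyclic tower. Section~\ref{se:symbols} studies
symbols that vanish on elements of norm one. The norms of such symbols
are computed in Section~\ref{se:cubic} for $p=3$ and in
Section~\ref{se:large} for $p>3$. The theorems are proved in
Section~\ref{se:proof}.

\section{Cyclic Extensions and Galois Modules}\label{se:modules}

In this section $F$ is any field of characteristic not $p$, and $K$,
$L$, $M$ denote finite Galois $p$-extensions of $F$. Put
$\hat K=K(\xi_p)$ and $\Delta=\Gal(\hat F/F)=\Gal(\hat K/K)$. Factor
the $p$-adic cyclotomic character as $\omega\theta$, where $\omega$
has order prime to $p$ and $\theta$ has values in $1+p\Z_p$. Let $A_k$
be $\Z/p^k$ with Galois action through $\theta$. Then $A_1=\Z/p$, and
if $\xi_{p^e}+\xi_{p^e}^{-1}\in F$ then $A_k=\Z/p^k$ for $k\le e$.

Restriction identifies $H^1(K,A_k)$ with the $\omega$-eigenspace of
$\Delta$ on $\hat K^\times/\hat K^{\times p^k}$. Since $|\Delta|$ is
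prime to $p$, Kummer theory gives two facts.
\begin{enumerate}
    \item[(a)] The map $H^1(K,A_{k+1})\to H^1(K,A_k)$ is onto. Hence
    $\iota:\Z/p\to A_{k+1}$, $1\mapsto p^k$, is injective on
    $H^2(K,\cdot)$.
    \item[(b)] If $\alpha\in H(L)$ defines an extension $M/L$ of degree
    $p$, and $b\in H(L)$ satisfies $\alpha\cup b=0$, then
    $b\in\cor_{M/L}H(M)$.
\end{enumerate}
For an automorphism $g$ of order $p$ put $N_g=1+g+\dots+g^{p-1}$.
Modulo $p$ this is $(g-1)^{p-1}$.

\begin{definition*}
    A cyclic extension $K/F$ of degree $p^d>1$, with generator
    $\sigma$, is \emph{full} if $(\sigma-1)^{p^d-1}H(K)\ne0$.
\end{definition*}

\begin{lemma}\label{le:full}
    Let $K/F$ be cyclic of degree $p^d>1$.
    \begin{enumerate}
        \item $K$ is full if and only if it is the fixed field of the
        base group in a $C_p\wr C_{p^d}$-extension of $F$. If $K$ is
        full and $A_k=\Z/p^k$, then $C_{p^k}\wr C_{p^d}$ occurs over
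        $F$.
        \item If $N_gH(K)\ne0$ for an element $g\in\Gal(K/F)$ of order
        $p$, then $K$ is full.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1). Fullness means that some $f\in H(K)$ has linearly independent
    conjugates. A coordinate of the base group of a wreath product is
    such an $f$. Conversely, lift such an $f$ to $H^1(K,\Z/p^k)$ by
    (a). The lift induces a homomorphism from the absolute Galois
    group of $F$ to $C_{p^k}\wr\Gal(K/F)$. Over $K$ its coordinates
    are independent modulo $p$, so it is onto.

    (2). By \cite[Theorem 2]{MSS}, $H(K)$ is a direct sum of cyclic
    modules of dimensions $p^i$ with $i\le d$, and one cyclic module of
    dimension at most $p^{d-1}+1$. The operator
    $N_g=(\sigma-1)^{p^{d-1}(p-1)}$ kills all of these except those of
    dimension $p^d$.
\end{proof}

Let $X(M)$ be the $\omega$-eigenspace of
$\hat M^\times/\mu\hat M^{\times p^2}$, where $\mu$ is the group of
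$p$-power roots of unity in $\hat M$. As $\hat M^\times/\mu$ has no
$p$-torsion, the elements of $X(M)$ killed by $p$ are those of
$pX(M)$. Moreover $X(M)/p$ is the quotient of $H(M)$ by a subspace of
dimension at most one.

\begin{lemma}\label{le:descent}
    \begin{enumerate}
        \item For $g\in\Gal(M/F)$ of order $p$, the following are
        equivalent: $g$ is trivial on $X(M)$; $g$ is trivial on
        $X(M)/p$; $N_gH(M)=0$.
        \item Let $L/F$ be abelian and $L/K$ elementary abelian. If
        $N_gH(L)\ne0$ for some $1\ne g\in\Gal(L/K)$, then there is
        $K\subset M\subset L$ with $[M:K]=p$, $g|_M\ne1$ and
        $N_gH(M)\ne0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1). If $g$ is trivial on $X(M)/p$, then $(g-1)^2H(M)=0$, and so
    $N_gH(M)=0$ because $p\ge3$. Now suppose that $N_gH(M)=0$. Let
    $M_0$ be the fixed field of $g$ and write $\hat M=\hat M_0(w)$ with
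    $w^p\in\hat M_0$. If $x$ represents a class in $H(M)$, its norm to
    $\hat M_0$ is a $p$th power in $\hat M$. It is therefore the norm
    of some $w^kc$ with $c\in\hat M_0^\times$, and by Hilbert~90
    $x=w^kc\,y^{g-1}$. Since $g$ fixes $w$ modulo $\mu$, we obtain
    \begin{equation*}
        X(M)=X(M)^g+(g-1)X(M)+pX(M).
    \end{equation*}
    The ideal $(p,g-1)$ acts nilpotently, so $X(M)=X(M)^g$.

    (2). By (1) there is a minimal intermediate field $M$ such that $g$
    acts nontrivially on $X(M)$. If $[M:K]>p$, choose $h\in\Gal(M/K)$
    outside $\langle g\rangle$. In the integral group ring of
    $\langle g,h\rangle$ we have
    \begin{equation*}
        p(g-1)=\sum_{i=0}^{p-1}(g-1)N_{hg^i}.
    \end{equation*}
    The operator $N_{hg^i}$ maps $X(M)$ into the image of $X(M')$,
    where $M'$ is the fixed field of $hg^i$. By minimality the right
    side kills $X(M)$. Hence $g$ is trivial on $X(M)/p$, contrary to
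    (1). So $[M:K]=p$, and $N_gH(M)\neq0$ by (1).
\end{proof}

\begin{proposition}\label{pr:step}
    Let $K/F$ be a full cyclic extension of degree $p^d$ with
    $\cor_{K/F}\Dec(K)\subset\Dec(F)$. If $K$ lies in a cyclic
    extension of $F$ of degree $p^{d+1}$, then it lies in a full one.
\end{proposition}

\begin{proof}
    Let $\tilde a\in H^1(F,\Z/p^{d+1})$ define a cyclic extension of
    degree $p^{d+1}$ containing $K$. Its restriction to $K$ is
    $p^d\alpha$ with $\alpha\in H(K)$. By fullness there is
    $f\in H(K)$ such that $b=\cor f$ has nonzero restriction to $K$.
    Thus $b$ is independent of $a=\tilde a\bmod p$. Lift $f$ to
    $\tilde f\in H^1(K,A_{d+1})$ and put $\tilde b=\cor\tilde f$. The
    projection formula and the hypothesis give
    \begin{equation}\label{eq:cup}
        \tilde a\cup\tilde b=\iota\bigl(\cor(\alpha\cup f)\bigr)
        =\iota\Bigl(\sum a_i\cup b_i\Bigr),\qquad a_i,b_i\in H(F).
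    \end{equation}

    Choose a basis $a,b,c_1,\dots,c_r$ of the span of $a$, $b$ and all
    the $a_i$ and $b_i$. Let $L$ be the field defined by
    $\tilde a,c_1,\dots,c_r$, so that
    $\Gal(L/F)=C_{p^{d+1}}\times C_p^r$. Let $g$ generate the subgroup
    of $p^d$th powers and let $L_0$ be its fixed field. Then
    $K\subset L_0$, the class $\alpha$ defines $L/L_0$, and $b$ remains
    nonzero over $L$.

    Over $L_0$ the classes $a,c_1,\dots,c_r$ vanish. So $a_i$ and $b_i$
    become multiples of $b$, and the right side of \eqref{eq:cup}
    becomes zero. The left side becomes $\iota(\alpha\cup b)$. By (a)
    and (b), the restriction of $b$ to $L_0$ is a corestriction from
    $L$. Therefore $N_gH(L)\ne0$.

    Take $M$ as in Lemma~\ref{le:descent}(2). The abelian group
    $\Gal(M/F)$ has order $p^{d+1}$ and contains a nontrivial $p^d$th
    power, so it is cyclic. By Lemma~\ref{le:full}(2), $M$ is full.
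\end{proof}

\section{Symbols and the Circle Group}\label{se:symbols}

The following notation is in force through Section~\ref{se:large}. The
field $F$ is admissible and does not contain $\xi=\xi_p$. Thus
$E=F(\xi)$ is a quadratic extension, with conjugation $z\mapsto\bar z$,
norm $N$ and trace $\Tr$, and $\bar\xi=\xi^{-1}$. We call $z$
\emph{imaginary} if $\bar z=-z$. The imaginary element
$\delta=\xi-\bar\xi$ divides $p$ in $\Z[\xi]$. We fix a cyclic
extension $K/F$ of degree $p$, put $L=KE$, and extend conjugation to
$L$ so that it fixes $K$. The \emph{circle groups} are
\begin{equation*}
    S=\{u\in E: u\bar u=1\},\qquad S_L=\{f\in L: f\bar f=1\}.
\end{equation*}

Let $\Lambda\subset E$ be the ring generated by $S$, and let $J$ be its
ideal generated by all $u-\bar u$, $u\in S$. Since $\bar z\in zS$,
every $\Lambda$-submodule of $E$ is stable under conjugation. Let $\Vc$
be the set of Krull valuations of $E$ that are nonnegative on
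$\Lambda$. Each $v\in\Vc$ satisfies $v(\bar z)=v(z)$.

\begin{lemma}\label{le:ring}
    \begin{enumerate}
        \item If a maximal ideal $\fm$ of $\Lambda$ does not contain
        $J$, then $\Lambda_\fm$ is a valuation ring of $E$.
        \item Let $z\in E$. If $v(z)\ge0$ for all $v\in\Vc$, with strict
        inequality whenever $v$ is positive on $J$, then $z\in J$.
        \item Every extension $v'$ to $L$ of a valuation $v\in\Vc$ is
        invariant under conjugation, and so vanishes on $S_L$. If $v$ is
        positive on $J$, then $v'(f^2-1)>0$ for all $f\in S_L$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1). Take $u\in S$ with $u-\bar u\notin\fm$, and let $z=x+yu\ne0$
    with $x,y\in F$. Then $y=(z-\bar z)/(u-\bar u)$ lies in
    $z\Lambda_\fm$, and hence so does $x$. As $1=x/z+uy/z$, one of
    $x/z$ and $y/z$ is a unit. So of any two elements of $F$ one
    divides the other, and every element of $E$ is an associate of an
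    element of $F$.

    (2). We show that $z\in J_\fm$ for each maximal ideal $\fm$. By (1)
    we may assume that $J\subset\fm$. Then $p\in\fm$ and $2\notin\fm$,
    so it is enough to treat $z-\bar z$ and $z+\bar z$.

    Let $\eta\ne0$ be imaginary and put $u=(1+\eta)/(1-\eta)\in S$.
    Since $u^2-1\in J$, one of $u\pm1$ is a unit of $\Lambda_\fm$ and
    the other lies in $J_\fm$. Hence $\eta$ or $\eta^{-1}$ lies in
    $J_\fm$. For $\eta=z-\bar z$, a valuation dominating $\Lambda_\fm$
    excludes the second alternative.

    Suppose that $x=z+\bar z\notin J_\fm$. For each nonzero imaginary
    $\eta\in J$ we have $x/\eta\notin J_\fm$, and so
    $\eta/x\in J_\fm$. Thus $J_\fm$ is a proper ideal of
    $\Lambda_\fm[x^{-1}]$. It follows that some $v\in\Vc$ is positive on
    $J$ and has $v(x)\le0$, a contradiction.

    (3). The extensions of $v$ form one $\Gal(L/E)$-orbit, of odd size.
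    Conjugation fixes one of them and commutes with $\Gal(L/E)$, so it
    fixes them all. Suppose that $v$ is positive on $J$. An imaginary
    $\eta$ cannot have $v(\eta)=0$, since for $u$ as above
    $u-\bar u=4\eta/(1-\eta^2)$. So $v(\delta)$ has order $2$ modulo
    $v(F^\times)$. The index of $v(F^\times)$ in $v'(K^\times)$ divides
    $p$, and therefore $v(\delta)\notin v'(K^\times)$. Since
    $f-\bar f\in\delta K$, we get $v'(f^2-1)=v'(f-\bar f)>0$.
\end{proof}

For Milnor's $K_2$ and its norm, residue and specialization maps we
refer to \cite[Chapter 7]{GS}. Fix a homomorphism
$\lambda:K_2(E)\to\Fp$ that vanishes on all symbols $\{u,y\}$ with
$u\in S$. Put
\begin{equation*}
    \sy xy=\lambda\{x,y\}\quad(x,y\in E^\times),\qquad
    [x,y]=\lambda N_{L/E}\{x,y\}\quad(x,y\in L^\times).
\end{equation*}
Both pairings are alternating, and $\sy{\bar x}y=\sy xy$. Our aim is to
show that $[S_L,S_L]=0$. The next lemma is the source of all the
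vanishing we need.

For $r\in E^\times$ with $Nr\ne1$ and for $u\in S$ put
\begin{equation}\label{eq:W}
    \gamma=\frac{1+Nr}{1-Nr},\quad \nu=\frac{r}{1-Nr},\quad
    W(u)=\frac{N(1-ru)}{1-Nr}=\gamma-\Tr(\nu u).
\end{equation}
Let $h=\sy r\cdot$. Let $P$ be the set of imaginary $\epsilon$ such
that $h$ is invariant under the transvection
$z\mapsto z+\epsilon(z-\bar z)$. Composing transvections adds their
parameters, so $P$ is an additive group.

\begin{lemma}\label{le:periods}
    \begin{enumerate}
        \item $P$ contains $z-\bar z$ for all $z\in\nu\Lambda$, and
        $W(u)P=P$ for all $u\in S$.
        \item Let $\Lambda\subset B\subset E$ be a ring, $I$ an ideal of
        $B$ whose imaginary elements lie in $P$, and $u\in S$. For
        imaginary $\epsilon\in I$, the element $1+\epsilon(1-u)$ is a
        unit of $B$ killed by $h$. Moreover, $h(y)=0$ for all
        $y\in F\cap B^\times$ with $y-1\in(u-\bar u)I$.
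    \end{enumerate}
\end{lemma}

\begin{proof}
    (1). Let $\beta\in E\setminus F$. Every element of $E\setminus F$
    is an $F$-multiple of some $t+\beta$ with $t\in F$. Hence the group
    of periods of the function $t\mapsto h(t+\beta)$ on $F$ is
    $(\beta-\bar\beta)P$.

    For $r'\in rS$ we have $h(1-r')=\sy{r'}{1-r'}=0$, and consequently
    $h(z-r'\bar z)=h(z)$ for all $z\ne0$. Taking $z=t+\xi$ gives
    \begin{equation*}
        h(t+\xi)=h(t+\beta),\qquad \beta=\xi+\frac{\delta r'}{1-r'}.
    \end{equation*}
    For $r'=ru$ we compute $\beta-\bar\beta=\delta/W(u)$, and a
    comparison of periods gives $W(u)P=P$. Next, $\bar r'$ also lies in
    $rS$. If $\beta'$ is the corresponding point, then
    $h(t+\beta)=h(t+\beta')$ for all $t$, and
    \begin{equation*}
        \beta-\beta'=\frac{\delta(r'-\bar r')}{N(1-r')}
        =(\beta-\bar\beta)(\nu u-\bar\nu\bar u)
    \end{equation*}
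    lies in $F$. It is therefore a period, and
    $\nu u-\bar\nu\bar u\in P$. Finally, $S$ spans $\Lambda$ additively.

    (2). By Hilbert~90, $u=\bar z/z$ for some $z$. Then
    $1+\epsilon(1-u)=z'/z$ with $z'=z+\epsilon(z-\bar z)$, so $h$ kills
    this element. Its inverse $1-\epsilon(1-\bar z'/z')$ lies in $B$.
    Now let $y=1+(u-\bar u)\epsilon\ne1$ be as in the statement. Then
    $\epsilon$ is imaginary, as is $\epsilon'=\epsilon N(u-1)/y\in I$,
    and
    \begin{equation*}
        1+\epsilon(1-\bar u^2)=y\,\bigl(1+\epsilon'(1+\bar u)\bigr).
    \end{equation*}
    Hence $h(y)=0$.
\end{proof}

\section{Cubic Extensions}\label{se:cubic}

In this section $p=3$, so that $\Tr\xi=-1$ and $\delta^2=-3$. Fix $r$
as in \eqref{eq:W}, and put $B=\Lambda[\gamma,\nu]$ and $I=\nu B$.

\begin{lemma}\label{le:imaginary}
    The imaginary elements of $I$ lie in $P$.
\end{lemma}

\begin{proof}
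    Let $D$ be the ring of all $x\in F$ with $xP\subset P$. It contains
    every $W(u)$. Summing over $u=\pm1$, and over $u=1,\xi,\xi^2$, we
    find $2\gamma,3\gamma\in D$. So $D$ contains $\gamma$ and
    $\Tr(\nu\Lambda)$. It also contains $N\nu$, because
    \begin{equation*}
        4N\nu=\gamma^2-1,\qquad
        3N\nu=\Tr(\nu)^2+\Tr(\nu)\Tr(\xi\nu)+\Tr(\xi\nu)^2.
    \end{equation*}
    Write $z^-=z-\bar z$. For $z_1,z_2\in\nu\Lambda$ the identities
    \begin{align*}
        2(z_1z_2)^-&=\Tr(z_1)z_2^-+\Tr(z_2)z_1^-,\\
        3(z_1z_2)^-&=\textstyle\sum_{k=0}^2
        \Tr(\xi^kz_1)(\xi^{-k}z_2)^-
    \end{align*}
    and Lemma~\ref{le:periods}(1) show that $(z_1z_2)^-\in P$. Since
    $\nu^2\in(N\nu)S$, we have
    $I=\Z[\gamma,N\nu]\,(\nu\Lambda+\nu^2\Lambda)$. Therefore
    $z^-\in P$ for all $z\in I$. Finally, an imaginary $\epsilon$
    equals $(-\xi\epsilon)^-$.
\end{proof}

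\begin{lemma}\label{le:congruence}
    If $y\in F\cap B^\times$ and $y-1\in JI$, then $h(y)=0$.
\end{lemma}

\begin{proof}
    Call an ideal $\fb$ of $\Lambda$ \emph{good} if $h$ kills every
    $y\in F\cap B^\times$ with $y-1\in\fb I$. By
    Lemmas~\ref{le:periods}(2) and \ref{le:imaginary},
    $(u-\bar u)\Lambda$ is good for each $u\in S$. In particular
    $\delta\Lambda$ is good, which settles the case $\chr F>0$.

    Let $\chr F=0$. We must show that $\fa=(\eta_1,\dots,\eta_k)$ is
    good, where $\eta_i=u_i-\bar u_i\ne0$ and $u_i\in S$. Below, $y$
    always denotes an element of $F\cap B^\times$.

    \emph{Step 1: $2^m\fa^m$ is good for some $m\ge1$.} Let $x\in F$
    and an imaginary $\eta$ generate nonzero good ideals, and put
    $x'=2(x^2-\eta^2)$. We claim that $x'\Lambda$ is good. Let
    $y-1\in x'I$. Since $2x/(x+\eta)\in 1+S$, the element
    \begin{equation*}
        \frac{yx+\eta}{x+\eta}=1+\frac{y-1}2\cdot\frac{2x}{x+\eta}
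    \end{equation*}
    lies in $B$. So does its inverse, by the same formula with
    $(y^{-1},yx)$ in place of $(y,x)$. Its norm $y_1$ satisfies
    \begin{equation*}
        y_1-1=\frac{(y^2-1)x^2}{x^2-\eta^2}\in xI,\qquad
        y_1-y^2=\frac{(y^2-1)\eta^2}{x^2-\eta^2}\in\eta I.
    \end{equation*}
    Hence $h(y_1)=h(y^2/y_1)=0$, and the claim follows. Note also that
    $8x^2$ and $8\eta^2$ lie in $x'\Lambda$. Starting from $x=\eta_1^2$
    and using $\eta_2,\dots,\eta_k$ in turn, we reach a good ideal whose
    radical contains $2\fa$.

    \emph{Step 2: $\fa^m$ is good.} For any $y$, the element
    $z=3y+2^m\xi$ is a unit of $B$. Indeed $zB$ contains
    $z-\bar z=2^m\delta$ and $\xi\bar z-\bar\xi z=3y\delta$, hence
    $\delta$, hence $3$ and $2^m$. Now let $y-1\in\fa^mI$ and put
    \begin{equation*}
        y_1=N(3y+2^m\xi)/N(3+2^m\xi).
    \end{equation*}
    Then $y_1-1\in3(y-1)B\subset\delta I$ and
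    $y_1-y^2\in2^m(y-1)B$. Again $h(y_1)=h(y^2/y_1)=0$.

    \emph{Step 3: if $\fa^{l+1}$ is good and $l\ge1$, then $\fa^l$ is
    good.} Write $y-1=\sum\eta_i\epsilon_i$ with
    $\epsilon_i\in\fa^{l-1}I$. After applying $z\mapsto\Tr(-\xi z)$,
    which is the identity on $F$, we may take the $\epsilon_i$
    imaginary. By Lemma~\ref{le:periods}(2), the elements
    $z_i=1+\Tr(u_i)\epsilon_i(1-\bar u_i^2)$ are units killed by $h$.
    Since $\Tr(u_i)^2=4+\eta_i^2$, we have
    \begin{equation*}
        Nz_i=1+\Tr(u_i)^2(\eta_i\epsilon_i+\eta_i^2\epsilon_i^2)
        \equiv1+4\eta_i\epsilon_i\pmod{\fa^{l+1}I}.
    \end{equation*}
    So $y^4\equiv\prod Nz_i$ modulo $\fa^{l+1}I$, and $4h(y)=0$.
\end{proof}

\begin{proposition}\label{pr:cubic}
    If $p=3$, then $[f,z]=0$ for all $f\in S_L$ and $z\in L^\times$.
\end{proposition}

\begin{proof}
    We may assume that $f$ is a square in $S_L$ and, by the projection
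    formula, that $f\notin E$. The planes $E+Ef$ and $z(E+Ef)$ in $L$
    meet nontrivially. Hence $L^\times$ is generated by $E^\times$, by
    $f$, and by the elements $1-rf$ with $r\in E^\times$. We have
    $[f,f]=0$ and $[f,c]=\sy{N_{L/E}f}c=0$ for $c\in E^\times$. By the
    Steinberg relation,
    \begin{equation*}
        [f,1-rf]=-[r,1-rf]=-\sy r{N_{L/E}(1-rf)}.
    \end{equation*}
    This is zero if $Nr=1$. Otherwise we use the notation above, and
    extend $W$ to $S_L$ by the same formula. It suffices to show that
    $h$ kills
    \begin{equation*}
        y=N_{L/F}\Bigl(\frac{1-rf}{1-r}\Bigr)
        =N_{K/F}\Bigl(\frac{W(f)}{W(1)}\Bigr).
    \end{equation*}

    We have $W(f)W(f')=1$, where $f'=(\bar r-f)/(1-rf)\in S_L$. The
    same identity with $1$ in place of $f$ shows that
    $W(1)\in B^\times$. By Lemma~\ref{le:ring}(2) and (3), all
    coefficients of
    \begin{equation*}
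        N_{L/E}\bigl(1+X(f-1)+X'(\bar f-1)\bigr)\in E[X,X']
    \end{equation*}
    other than the constant term lie in $J$. The value of this
    polynomial at $X=-\nu/W(1)$, $X'=-\bar\nu/W(1)$ is $y$. Hence
    $y\in1+JI$. Every valuation of $L$ that is nonnegative on $B$ is
    nonnegative on $W(f)$ and $W(f')$ by Lemma~\ref{le:ring}(3), and so
    vanishes on $y$. Therefore $y\in B^\times$, and
    Lemma~\ref{le:congruence} gives $h(y)=0$.
\end{proof}

\section{Extensions of Degree $p>3$}\label{se:large}

Now let $p>3$. The argument with two planes is no longer available,
and we deform the symbol to a trivial one instead.

No $v\in\Vc$ has $v(p)>0$. Indeed $v$ is the only extension of $v|_F$
to $E$, so the henselization of $F$ at $v|_F$ does not contain $\xi$.
Hence $p$ and $\delta$ are units of $\Lambda$. By
Lemma~\ref{le:ring}(1), $\Lambda$ is the intersection of the valuation
rings of $\Vc$. Put $R=\Lambda\cap F$. Then $\Lambda=R\oplus R\xi$, and
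as in the proof of that lemma,
\begin{equation}\label{eq:min}
    v(x+y\xi)=\min(v(x),v(y))\qquad(x,y\in F,\ v\in\Vc).
\end{equation}
We write $x\equiv1$ at $v$ if $v(x-1)>0$.

\begin{lemma}\label{le:disjoint}
    Let $x,y\in E^\times$. Suppose that at each $v\in\Vc$ we have
    $v(x)=v(y)=0$, or $x\equiv1$, or $y\equiv1$. Then $\sy xy=0$.
\end{lemma}

\begin{proof}
    Passing to norms, we may assume that $x,y\in F$.

    First let $x\in R$ and $y\in R^\times$, with $x\ne\pm1$. Take $r=x$
    in Lemma~\ref{le:periods}. An imaginary $\epsilon\in x\Lambda$ is
    $z-\bar z$ for $z=\epsilon\xi/\delta\in x\Lambda\subset\nu\Lambda$,
    and so lies in $P$. Part (2) of that lemma, with $u=\xi$, shows that
    $\sy x\cdot$ kills the units of $R$ congruent to $1$ modulo $x$. By
    hypothesis $y-1$ is nilpotent modulo $x$, so $y\equiv c^p\pmod x$
    for some $c\in R$. By \eqref{eq:min}, $N(c+x\xi)$ is a unit. Since
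    $y^2\equiv N(c+x\xi)^p\pmod x$, we get $\sy xy=0$.

    For $t\in F^\times$, the relation $\{-t\bar\xi,1+t\bar\xi\}=0$
    gives $\sy{t+\xi}t=0$. Taking $t=c/d$, we obtain
    \begin{equation}\label{eq:recip}
        2\sy dc=\sy{N(c+d\xi)}{c/d}\qquad(c,d\in F^\times).
    \end{equation}
    In the general case write $x^2=x_1/x_2$ with $x_2=1/N(x+\xi)$. Then
    $x_i\in R$, and $v(x_i)>0$ only if $v(x)\ne0$. Write $y^2=y_1/y_2$
    in the same way. The elements $u_{ij}=N(x_i+y_j\xi)$ are units of
    $R$. By \eqref{eq:recip}, $8\sy yx$ is a signed sum of the symbols
    $\sy{u_{i1}/u_{i2}}{x_i}$ and $\sy{u_{1j}/u_{2j}}{y_j}$. Where
    $v(x_i)>0$ we have $u_{i1}/u_{i2}\equiv y^4\equiv1$, and similarly
    for $y_j$. So all these symbols vanish by the first case.
\end{proof}

Let $Y$ be an indeterminate fixed by conjugation. For $y\in R$ let
$\mathrm{sp}_y:K_2(E(Y))\to K_2(E)$ be the specialization map, which
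replaces each entry of a symbol by its leading coefficient in $Y-y$.
It commutes with norms from constant field extensions.

Fix a maximal ideal $\fm$ of $\Lambda$. Call $\kappa\in K_2(E(Y))$
\emph{periodic at $\fm$} if the function
$y\mapsto\lambda(\mathrm{sp}_y\kappa)$ on $R$ is constant on the cosets
of $sR$ for some $s\in R\setminus\fm$. Let $Q$ be the quotient of
$K_2(E(Y))$ by the subgroup of periodic elements. It is an
$\Fp$-vector space, and $\{\bar c,d\}=\{c,d\}$ in $Q$.

Let $\Ac$ be the set of $c\in E(Y)$ without poles on $R$ for which some
$s\in R\setminus\fm$ satisfies
\begin{equation}\label{eq:lip}
    s\,c(y)\in\Lambda,\qquad s\,(c(y)-c(y'))\in(y-y')\Lambda
    \qquad(y,y'\in R).
\end{equation}
This is a ring containing $\Lambda_\fm[Y]$ and stable under
conjugation. An element $c\in\Ac$ is a unit as soon as there is
$s\in R\setminus\fm$ with $s\in c(y)\Lambda$ for all $y$. For
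comaximal $c,d\in\Ac$ put
\begin{equation*}
    U(c,d)=N(Nc+\xi Nd)=(Nc)^2+\Tr(\xi)\,Nc\,Nd+(Nd)^2.
\end{equation*}
Its value at $y$ has valuation $4\min(v(c(y)),v(d(y)))$. By
comaximality this is at most $4v(s)$ for a fixed $s$. Hence
$U(c,d)\in\Ac^\times$.

\begin{lemma}\label{le:periodic}
    If $0\ne c\in\Ac$, $u\in\Ac^\times$ and $u-1\in c\Ac+\bar c\Ac$,
    then $\{u,c\}=0$ in $Q$.
\end{lemma}

\begin{proof}
    First let $c$ be a unit, and choose $s$ satisfying \eqref{eq:lip}
    for $u^{\pm1}$ and $c^{\pm1}$. Let $y-y'\in s^3R$. Then
    $u(y')/u(y)$ and $c(y')/c(y)$ lie in $1+s\Lambda$, and all values of
    $u$ and $c$ are units wherever $v(s)=0$. By
    Lemma~\ref{le:disjoint}, $\sy{u(y)}{c(y)}=\sy{u(y')}{c(y')}$.

    In general write $u-1=cx+\bar cx'$, and choose $s$ satisfying
    \eqref{eq:lip} for $u^{\pm1}$, $x$ and $x'$. Put
    $q=(Nc)^2/U(c,s^2)$. By the first case, $4\{u,c\}=\{u,q\}$ in $Q$.
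    We show that $\lambda(\mathrm{sp}_y\{u,q\})=0$ for every $y$. If
    $c(y)=0$, then $u(y)=1$ and this is clear. Otherwise, let $v\in\Vc$.
    If $v(c(y))<2v(s)$, then $q(y)\equiv1$. If $v(c(y))>v(s)$, then
    $u(y)\equiv1$. In the remaining case $v(c(y))=v(s)=0$, and both
    $q(y)$ and $u(y)$ are units. So Lemma~\ref{le:disjoint} applies.
\end{proof}

For comaximal $c,d\in\Ac$ with $c\ne0$ define
\begin{equation*}
    (d\,|\,c)=\tfrac14\{U(c,d),c\}\in Q.
\end{equation*}
We have $U(c,d)\equiv(Nd)^2\pmod c$, and $Nd$ modulo $(c,\bar c)$
depends only on $d$ modulo $c$. So Lemma~\ref{le:periodic} shows that
$(d\,|\,c)$ takes products in $d$ to sums, depends only on $d$ modulo
$c$, and equals $\{d,c\}$ if $d$ is a unit. The proof of
\eqref{eq:recip} is valid in $Q$. Applied to $Nc$ and $Nd$, it gives
\begin{equation}\label{eq:recipQ}
    (d\,|\,c)-(c\,|\,d)=\{d,c\}\qquad(c,d\ne0).
\end{equation}
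It follows that $(d\,|\,c)$ also takes products in $c$ to sums.

Let $a,b\in\Lambda_\fm[X]$ be comaximal, with $a$ monic of degree $k$
and $\deg b\le l$. Put $a^*=Y^ka(1/Y)$ and $b^*=Y^lb(1/Y)$. These are
comaximal in $\Lambda_\fm[Y]$, because $a^*(0)=1$. Put
\begin{equation*}
    T(a,b)=\sum_x N_{E(x)(Y)/E(Y)}\{b(x),1-Yx\},
\end{equation*}
where we take one root $x$ of each irreducible factor of $a$ over $E$,
with multiplicity.

\begin{lemma}\label{le:local}
    In $Q$ we have $T(a,b)=(b^*\,|\,a^*)-l\{Y,a^*\}$.
\end{lemma}

\begin{proof}
    Let $D(a,b)$ be the left side minus the right side. By
    \eqref{eq:recipQ}, $(Y\,|\,a^*)=\{Y,a^*\}$, so $D$ does not depend
    on $l$. It takes products in either variable to sums and depends on
    $b$ only modulo $a$. By the projection formula it vanishes for
    $b\in\Lambda_\fm^\times$.

    Suppose that $b$ is also monic. Then, modulo $2$-torsion,
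    \begin{equation*}
        T(a,b)-T(b,a)=\{b(1/Y),a(1/Y)\}.
    \end{equation*}
    Indeed, the two sides have the same tame symbols at all closed
    points of the affine line, up to a sign at $Y=0$, and both are
    killed by $\mathrm{sp}_0$. So Milnor's exact sequence for
    $K_2(E(Y))$ applies. Together with \eqref{eq:recipQ} this gives
    $D(a,b)=D(b,a)$.

    We prove that $D=0$ by induction on $k$. The cases $k\le1$ are
    clear. Let $k\ge2$ and $\deg b<k$. For $c\in\Lambda_\fm^\times$,
    \begin{equation*}
        D(a,b)=D(a,a+cb)=D(a+cb,a)=D(a+cb,b).
    \end{equation*}
    A nonunit of a local ring is a sum of two units, so the outer terms
    agree for every $c\in\Lambda_\fm$. If $b(0)$ is a unit, choose $c$
    with $a+cb=Xa_1$. Then $D(a,b)=D(X,b)+D(a_1,b)=0$.

    Otherwise $a(0)$ is a unit, and $D(a,X)=D(X,a)=0$. Let $t$ be the
    order of vanishing at $0$ of the nonzero polynomial $b\bmod\fm$.
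    Choose $b_1$ of degree less than $k$ with $X^tb_1\equiv b\pmod a$.
    Modulo $\fm$ we have $b_1=b/X^t$, so $b_1(0)$ is a unit. Hence
    $D(a,b)=D(a,b_1)=0$.
\end{proof}

We now let $\fm$ vary. Let $\Oc$ be the integral closure of $\Lambda$
in $L$. By Lemma~\ref{le:ring}(3), $S_L\subset\Oc^\times$.

\begin{lemma}\label{le:monogenic}
    If $x,z\in\Oc^\times$ and $z\in\Lambda[x]$, then $[z,x]=0$.
\end{lemma}

\begin{proof}
    If $x\in E$, then $[z,x]=p\sy zx=0$. Otherwise let $a\in\Lambda[X]$
    be the minimal polynomial of $1-x$, and write $z=b(1-x)$ with
    $b\in\Lambda[X]$ of degree $l$. By integrality $z$ is a unit of
    $\Lambda[x]$, so $a$ and $b$ are comaximal. By
    Lemma~\ref{le:local}, the element
    \begin{equation*}
        \kappa=4T(a,b)-\{U(a^*,b^*),a^*\}+4l\{Y,a^*\}
    \end{equation*}
    is periodic at every $\fm$. The $s\in R$ for which
    $y\mapsto\lambda(\mathrm{sp}_y\kappa)$ is constant on cosets of $sR$
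    form an ideal, which must therefore be $R$. So this function is
    constant. Its value at $0$ is $0$. Its value at $1$ is $4[z,x]$ by
    Lemma~\ref{le:disjoint}, because $a^*(1)=N_{L/E}x$ and
    $U(a^*,b^*)(1)$ are units of $\Lambda$.
\end{proof}

\begin{proposition}\label{pr:large}
    If $p>3$, then $[f,z]=0$ for all $f,z\in S_L$.
\end{proposition}

\begin{proof}
    Fix $f$. Call an ideal $\fb$ of $\Lambda$ a \emph{modulus} if
    $[f,z]=0$ for all $z\in S_L\cap(1+\fb\Oc)$. The sum of two proper
    moduli is a modulus. For let $z=1+b+b'\in S_L$ with $b\in\fb\Oc$ and
    $b'\in\fb'\Oc$. Then $z_1=(1+b)/(1+\bar b)\in S_L$ is congruent to
    $1$ modulo $\fb\Oc$ and to $z^2$ modulo $\fb'\Oc$, so
    $[f,z^2]=0$. It therefore suffices to find, for each $\fm$, a
    modulus not contained in $\fm$.

    Call $x\in\Oc^\times$ \emph{primitive} if its discriminant $d$ over
    $E$ is not in $\fm$. Since $d\Oc\subset\Lambda[x]$,
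    Lemma~\ref{le:monogenic} gives $[x,z]=0$ for all units
    $z\in1+d\Oc$. So it suffices to write $f^2$ as a product of
    primitive units and their inverses.

    The Kummer class $c$ of $L/E$ is inverted by conjugation, and so it
    is represented by $(c/\bar c)^{(p+1)/2}\in S$. Thus $L=E(w)$ with
    $w^p\in S$. Then $w\bar w$ is a $p$th root of unity in $K$, so
    $w\in S_L$. The discriminant of $w$ is a unit. Hence $w$ is
    primitive, and $\Oc/\fm\Oc$ is either a field or a product of $p$
    copies of $\Lambda/\fm$. In the first case $f$ or $wf$ is primitive,
    and we are done.

    In the second case a unit is primitive if its $p$ residues are
    distinct. By Lemma~\ref{le:ring}(3), conjugation acts on each
    residue separately. Using elements $z/\bar z$ and the Chinese
    Remainder Theorem, write $f^2$ as a product of elements of $S_L$
    each having at most one residue different from $1$. Let $f_1$ be
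    such a factor, say with residues $(*,1,\dots,1)$.

    The field $R/(R\cap\fm)$ has at least $p-1$ elements, since its
    quadratic extension $\Lambda/\fm$ has an element of order $p$ and
    norm $1$. So it contains $t_0$ with $N(t_0+\xi)\ne1$. Choose
    $z\in\Oc$ with residues $(t_0\xi,0,\dots,0)$, and put
    $t=(z-\bar z)/\delta\in K\cap\Oc$. The element $t+\xi$ differs from
    its conjugate by $\delta$, so it is a unit by
    Lemma~\ref{le:ring}(3). For each of $w(t+\xi)$ and $w(t+\xi)f_1$,
    the first residue has norm different from $1$, and the others are
    distinct and of norm $1$. Both are thus primitive, and $f_1$ is
    their quotient.
\end{proof}

\section{Proofs of the Theorems}\label{se:proof}

\begin{proof}[Proof of Theorem~\ref{th:cor}]
    Finite extensions of admissible fields are admissible, so we may
    assume that $[K:F]=p$. The Galois symbol carries the norm on $K_2$
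    to corestriction. This proves the theorem if $\xi_p\in F$.

    Otherwise we use the notation of Section~\ref{se:symbols}, and
    write $(x)$ for the Kummer class of $x$. Restriction identifies
    $H(F)$ with the classes in $E^\times/E^{\times p}$ inverted by
    conjugation, that is, with the classes $(u)$ for $u\in S$. In the
    same way, two elements $\chi,\chi'\in H(K)$ restrict to $(f)$ and
    $(z)$ with $f,z\in S_L$. Propositions~\ref{pr:cubic} and
    \ref{pr:large} hold for every choice of $\lambda$, and so
    \begin{equation*}
        N_{L/E}\{f,z\}\equiv\sum\{u_i,y_i\}\pmod{pK_2(E)},
        \qquad u_i\in S,\ y_i\in E^\times.
    \end{equation*}
    Let $\chi_i\in H(F)$ restrict to $(u_i)$. The projection formula
    gives
    \begin{equation*}
        2\cor_{K/F}(\chi\cup\chi')=\cor_{L/F}\bigl((f)\cup(z)\bigr)
        =\sum\chi_i\cup\cor_{E/F}(y_i),
    \end{equation*}
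    which lies in $\Dec(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    Let $1\le d\le m\le d+e$. Suppose that a surjective character
    $\tilde a\in H^1(F,\Z/p^m)$ defines an extension whose layer $K$ of
    degree $p^d$ is full. We claim that $F$ has a full cyclic extension
    of degree $p^m$. We use induction on $m-d$, and may assume that
    $d<m$. By Theorem~\ref{th:cor} and Proposition~\ref{pr:step}, $K$
    lies in a full cyclic extension $M$ of degree $p^{d+1}$. The field
    $M$ is defined by a character
    $(\tilde a\bmod p^{d+1})+p^dc$ with $c\in H(F)$. As $m-d\le e$,
    fact (a) of Section~\ref{se:modules} lifts $c$ to
    $\tilde c\in H^1(F,\Z/p^{m-d})$. The character
    $\tilde a+p^d\tilde c$ has $M$ as its layer of degree $p^{d+1}$, and
    the claim follows.

    (1). By \eqref{eq:mss}, $F$ has an extension with group
    $M_{p^{i+1}}\rtimes G$. The fixed field of $M_{p^{i+1}}$ is cyclic
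    of degree $p^n$. Its layer of degree $p^{i+1}$ is full by
    Lemma~\ref{le:full}(1), because the quotient of
    $M_{p^{i+1}}\rtimes G$ by $G^{p^{i+1}}$ is
    $C_p\wr C_{p^{i+1}}$. Now apply the claim with $d=i+1$, followed by
    Lemma~\ref{le:full}(1). For the last assertion take $i=0$, and note
    that each $M_j\rtimes G$ is a quotient of $C_p\wr G$.

    (2). By \eqref{eq:mss} with $n=1$, $F$ has a full extension of
    degree $p$. By fact (a), it lies in a cyclic extension of degree
    $p^e$. The claim provides a full cyclic extension of degree $p^e$,
    and Lemma~\ref{le:full}(1) with $k=e$ realizes
    $C_{p^e}\wr C_{p^e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
    Let $M_j\rtimes G$ be a Galois group over $F$. If $\chr F\ne3$, then
    $F$ is admissible because $\xi_3+\xi_3^{-1}=-1$, and we apply
    Theorem~\ref{th:main}(1) with $e=1$. If $\chr F=3$, the maximal
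    pro-$3$ Galois group of $F$ is free \cite[II.2.2]{Se}. Its rank is
    at least $2$, since $M_j\rtimes G$ is not cyclic. It therefore maps
    onto the two-generator group $C_3\wr C_{3^{i+2}}$.
\end{proof}

\begin{thebibliography}{CMS}

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor, and J.-P.~Serre, Solution of the
congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$
$(n\ge2)$, \emph{Publ. Math. IH\'ES} \textbf{33} (1967), 59--137.

\bibitem[CMS]{CMS} S.~Chebolu, J.~Min\'a\v{c}, and A.~Schultz, Galois
$p$-groups and Galois modules, \emph{Rocky Mountain J. Math.}
\textbf{46} (2016), 1405--1446.

\bibitem[D]{D} A.~Dress, Lotschnittebenen mit halbierbarem rechtem
Winkel, \emph{Arch. Math.} \textbf{16} (1965), 388--392.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central Simple Algebras
and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem[Ko]{Ko} V.~A.~Koibaev, Transvections in subgroups of the general
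linear group containing a nonsplit maximal torus, \emph{St. Petersburg
Math. J.} \textbf{21} (2010), 731--742.

\bibitem[La]{La} T.~Y.~Lam, \emph{Serre's Problem on Projective Modules},
Springer, 2006.

\bibitem[MS]{MS} J.~Min\'a\v{c} and J.~Swallow, Galois embedding problems
with cyclic quotient of order $p$, \emph{Israel J. Math.} \textbf{145}
(2005), 93--112.

\bibitem[MSS]{MSS} J.~Min\'a\v{c}, A.~Schultz, and J.~Swallow, Automatic
realizations of Galois groups with cyclic quotient of order $p^n$,
\emph{J. Th\'eor. Nombres Bordeaux} \textbf{20} (2008), 419--430;
arXiv:math/0603594, whose numbering we use.

\bibitem[P]{P} P.~Pstr\k{a}gowski, The Elementary Type Conjecture is true,
arXiv:2612.34634.

\bibitem[Sc]{Sc} A.~Schultz, Parameterizing solutions to any Galois
embedding problem over $\Z/p^n\Z$ with elementary $p$-abelian kernel,
\emph{J. Algebra} \textbf{411} (2014), 50--91.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

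\end{thebibliography}

\end{document}
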